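# The $\dot H^{3/2}$ blow-up rate for Navier–Stokes from the $H^1$ estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Zaya proved that a three-dimensional Navier–Stokes solution which loses regularity at time $T^*$ satisfies $\|u(t)\|_{\dot H^{3/2}}\ge c\,(T^*-t)^{-1/2}$. We give a half-page proof, valid on both $\mathbb R^3$ and $\mathbb T^3$. We apply the ordinary $H^1$ energy estimate to $u(x+h,t)-u(x,t)$ and integrate over $h$. No frequency decomposition, commutator estimate or fractional energy identity is needed.

## 1. The theorem

Let $\Omega=\mathbb R^3$ or $\mathbb T^3$, let $\nu>0$, and consider

$$
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0 .\tag{NS}
$$

We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, using the Euclidean norm on vectors and tensors. We set $\|f\|_{\dot H^s}=\|(-\Delta)^{s/2}f\|_2$, which is equivalent to the dyadic norm used in [CZ].

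A solution is *strong on $[0,T^*)$* if, for every $T<T^*$,

$$
u\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad \partial_tu,\ \nabla p\in L^2(0,T;L^2).
$$

It *loses regularity at $T^*<\infty$* if $\|\nabla u(t)\|_2$ is unbounded as $t\uparrow T^*$. This is the usual notion: a strong solution is smooth for $t>0$, and it continues past $T^*$ if $\|\nabla u\|_2$ stays bounded [L, RRS].

**Theorem** ([CZ, Theorem 2.4]). *Let $u$ be a strong solution of (NS) on $[0,T^*)$ that loses regularity at $T^*$. Then*

$$
\|u(t)\|_{\dot H^{3/2}(\Omega)}\ \ge\ c\,\sqrt{\frac{\nu}{T^*-t}}\qquad\text{for every }0\le t<T^*,
$$

*where $c>0$ depends only on $\Omega$. On $\mathbb R^3$ one can take $c=\sqrt3\,\pi/2$.*

This also covers a Leray–Hopf solution with data merely in $L^2$ that is regular on $(0,T^*)$. For $t>0$, start the solution at time $t$. For $t=0$, either the left side is infinite, or $u(0)\in H^1$ and the solution is strong from time $0$, by local existence and weak–strong uniqueness [RRS].

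## 2. Previous proofs and what is new

The lower bound $\|u(t)\|_{\dot H^s}\gtrsim (T^*-t)^{-(2s-1)/4}$ goes back to Leray [L] for $s=1$. Robinson, Sadowski and Silva [RSS] proved it for $\frac12<s<\frac52$, $s\ne\frac32$. The obstacle at $s=\frac32$ is that $\dot H^{3/2}$ does not embed in $L^\infty$. Cortissoz, Montero and Pinilla [CMP] obtained this case with a logarithmic loss. The following works prove it without loss.

- **Cheskidov and Zaya [CZ]** use a Littlewood–Paley decomposition, a flux estimate for each block, and bounds on three double sums.
- **McCormick, Olson, Robinson, Rodrigo, Vidal-López and Zhou [M+]** prove a fractional commutator estimate by a dyadic decomposition into three frequency regimes.
- **Montero, and then Cortissoz and Montero [CM],** bound the commutator in Fourier variables by a weighted $\ell^1$ norm of $\hat u$. They then use a Carlson–Hardy inequality and Sobolev interpolation.
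- **Benameur and Orf [BO, §6]** give, on $\mathbb R^3$, the simplest proof I know. They form the commutator, bound its symbol $|\xi|^{3/2}-|\eta|^{3/2}$, and majorize the two resulting convolutions using auxiliary functions built from $|\hat u|$. They then apply the product law $\dot H^1\cdot\dot H^{1/2}\subset L^2$ twice.

Davies and Koch [DK] extended the rate to a family of Besov spaces. Another possible route is to estimate $\nabla u$ or the vorticity in $L^3$, in the manner of Beirão da Veiga [BdV]. That route needs the Calderón–Zygmund theorem in addition to the Sobolev inequalities below.

All four proofs listed above use the $\dot H^{3/2}$ energy balance, and their main work is to bound its nonlinear term. **What is new here is a proof that omits this step.** The nonlinearity is treated only at the $H^1$ level, by one integration by parts and Hölder's inequality. The only estimates quoted are the two Sobolev inequalities that already underlie the product law in [BO]. The proof never uses the $\dot H^{5/2}$ norm, is the same on both domains, and gives an explicit constant.

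The principle that stability and translation invariance together propagate regularity is old. It gives the $BV$ bound for scalar conservation laws from Kruzhkov's $L^1$ contraction [K], and it is related to Tartar's nonlinear interpolation [T]. Bahouri, Chemin and Gallagher [BCG, §4] use it for two-dimensional Navier–Stokes flows depending on a parameter. To my knowledge it has not been applied to the present theorem.

## 3. Two textbook facts

**Sobolev inequalities.** For $f\in H^1(\Omega)$, with mean zero if $\Omega=\mathbb T^3$,

$$
\|f\|_6\le S_6\|\nabla f\|_2,\qquad \|f\|_3\le S_3\|f\|_{\dot H^{1/2}}. \tag{1}
$$

See [LL, Theorems 8.3 and 8.4] for $\mathbb R^3$, where $S_6^{-2}=\frac34(2\pi^2)^{2/3}$ and $S_3^{-2}=(2\pi^2)^{1/3}$, and [BéO] for $\mathbb T^3$. The same constants serve for vector-valued $f$, because $\|f\|_r^2\le\sum_i\|f_i\|_r^2$ when $r\ge2$.

**The $\dot H^{1/2}$ norm by differences.** There is a constant $0<\kappa<\infty$ such that, for all $f\in L^2(\Omega)$,

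$$
\int_{\mathbb R^3}\|f(\cdot+h)-f\|_2^2\,\frac{dh}{|h|^4}=\kappa\,\|f\|_{\dot H^{1/2}}^2 . \tag{2}
$$

Indeed, $\int_{\mathbb R^3}|e^{i\xi\cdot h}-1|^2|h|^{-4}\,dh$ converges, and it equals $\kappa|\xi|$ by rotation and scaling. The theorems of Plancherel and Tonelli then give (2). The shift $h$ ranges over all of $\mathbb R^3$ in the periodic case too.

## 4. Proof of the theorem

By shifting time, it suffices to prove the bound at $t=0$. We may assume that $\|u(0)\|_{\dot H^{3/2}}<\infty$. Put

$$
A(t)=\frac{2S_6^2}{\nu}\int_0^t\|\nabla u(\tau)\|_3^2\,d\tau .
$$

This is finite for $t<T^*$, since $u\in L^2(0,t;H^2)$.

**Step 1: the $H^1$ estimate.** Let $v$ be either $0$ or a translate $u(\cdot+h,\cdot)$. In both cases $v$ solves (NS) and $\|\nabla v\|_3\le\|\nabla u\|_3$. The difference $w=v-u$ is divergence free and satisfies

$$
\partial_tw-\nu\Delta w+\nabla q=-(u\cdot\nabla)w-(w\cdot\nabla)v,
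$$

where $q$ is the difference of the pressures. Take the $L^2$ product with $-\Delta w$, which removes the pressure. Integrate the transport term by parts, using $\int u\cdot\nabla|\nabla w|^2=0$. Hölder's inequality, (1) and $\|\nabla^2w\|_2=\|\Delta w\|_2$ then give

$$
\begin{aligned}
\frac12\frac{d}{dt}\|\nabla w\|_2^2+\nu\|\Delta w\|_2^2
&=-\sum_k\int(\partial_ku\cdot\nabla)w\cdot\partial_kw+\int (w\cdot\nabla)v\cdot\Delta w\\
&\le\|\nabla u\|_3\Big(\|\nabla w\|_2\|\nabla w\|_6+\|w\|_6\|\Delta w\|_2\Big)\\
&\le 2S_6\|\nabla u\|_3\|\nabla w\|_2\|\Delta w\|_2\\
&\le \tfrac12A'(t)\|\nabla w\|_2^2+\nu\|\Delta w\|_2^2 .
\end{aligned}
$$

By Gronwall's lemma,

$$
\|\nabla w(t)\|_2^2\le e^{A(t)}\|\nabla w(0)\|_2^2\qquad(0\le t<T^*). \tag{3}
$$

**Step 2: use it twice.** Take $v=0$ in (3). Since $\|\nabla u\|_2$ is unbounded and $A$ is nondecreasing, $A(t)\to\infty$ as $t\uparrow T^*$.

Now take $v=u(\cdot+h,\cdot)$ and integrate (3) against $|h|^{-4}dh$. Since $A$ does not depend on $h$, formula (2) with $f=\nabla u$ gives

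$$
\|u(t)\|_{\dot H^{3/2}}^2\le e^{A(t)}\|u(0)\|_{\dot H^{3/2}}^2 . \tag{4}
$$

**Step 3: integrate in time.** Let $K=2S_3^2S_6^2/\nu$. By (1) and (4), for almost every $t$,

$$
A'(t)\le K\|u(t)\|_{\dot H^{3/2}}^2\le Ke^{A(t)}\|u(0)\|_{\dot H^{3/2}}^2 .
$$

Since $A$ runs from $0$ to $\infty$,

$$
1=\int_0^{T^*}A'(t)\,e^{-A(t)}\,dt\le K\,T^*\,\|u(0)\|_{\dot H^{3/2}}^2 .
$$

This is the theorem, with $c=(\sqrt2\,S_3S_6)^{-1}$. On $\mathbb R^3$ we get $c^2=\frac12\cdot\frac34\cdot2\pi^2=\frac34\pi^2$. $\qquad\blacksquare$

## 5. Remarks

**Regularity used in Step 1.** Since $w\in L^2_tH^2_x$ and $\partial_tw\in L^2_tL^2_x$ on each $[0,T]$, the function $\|\nabla w\|_2^2$ is absolutely continuous there, with derivative $-2\int\partial_tw\cdot\Delta w$. The integration by parts extends from smooth $w$ to $w\in H^2$ by density. So nothing beyond the definition of a strong solution is needed.

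**Means on the torus.** We apply (1) only to gradients and to $u(\cdot+h)-u$, all of which have mean zero. When $v=0$, the term containing $\|w\|_6$ is absent. Hence $u$ itself need not have mean zero.

**Why no logarithm appears.** The failure of $\dot H^{3/2}\subset L^\infty$ matters when the undifferentiated velocity has to be bounded. In Step 1 it appears only in the transport term, where incompressibility removes it. To retain this cancellation after applying a fractional derivative, one needs a commutator estimate. A finite difference obeys an exact product rule, so the cancellation is retained automatically. The remaining half derivative is supplied by (2), after the nonlinear estimate is finished.

## References

[BCG] H. Bahouri, J.-Y. Chemin, I. Gallagher, *Stability by rescaled weak convergence for the Navier–Stokes equations*, arXiv:1310.0256.

[BdV] H. Beirão da Veiga, *A new regularity class for the Navier–Stokes equations in $\mathbb R^n$*, Chinese Ann. Math. Ser. B 16 (1995), 407–412.

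[BO] J. Benameur, H. Orf, *On the blow up criterion of 3D-Navier–Stokes equation in $\dot H^{5/2}$*, arXiv:1804.07363.

[BéO] Á. Bényi, T. Oh, *The Sobolev inequality on the torus revisited*, Publ. Math. Debrecen 83 (2013), 359–374.

[CZ] A. Cheskidov, K. Zaya, *Lower bounds of potential blow-up solutions of the three-dimensional Navier–Stokes equations in $\dot H^{3/2}$*, J. Math. Phys. 57 (2016), 023101; arXiv:1503.01784.

[CM] J. C. Cortissoz, J. A. Montero, *Lower bounds for possible singular solutions for the Navier–Stokes and Euler equations revisited*, arXiv:1503.03063.

[CMP] J. C. Cortissoz, J. A. Montero, C. E. Pinilla, *On lower bounds for possible blow-up solutions to the periodic Navier–Stokes equation*, J. Math. Phys. 55 (2014), 033101.

[DK] J. P. Davies, G. S. Koch, *Navier–Stokes blow-up rates in certain Besov spaces whose regularity exceeds the critical value by $\epsilon\in[1,2]$*, arXiv:2203.12993.

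[K] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970), 228–255.

[L] J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.

[LL] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[M+] D. S. McCormick, E. J. Olson, J. C. Robinson, J. L. Rodrigo, A. Vidal-López, Y. Zhou, *Lower bounds on blowing-up solutions of the three-dimensional Navier–Stokes equations in $\dot H^{3/2}$, $\dot H^{5/2}$, and $\dot B^{5/2}_{2,1}$*, SIAM J. Math. Anal. 48 (2016), 2119–2132.

[RRS] J. C. Robinson, J. L. Rodrigo, W. Sadowski, *The Three-Dimensional Navier–Stokes Equations: Classical Theory*, Cambridge University Press, 2016.

[RSS] J. C. Robinson, W. Sadowski, R. P. Silva, *Lower bounds on blow up solutions of the three-dimensional Navier–Stokes equations in homogeneous Sobolev spaces*, J. Math. Phys. 53 (2012), 115618.

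[T] L. Tartar, *Interpolation non linéaire*, Mém. Soc. Math. France 31–32 (1972), 375–380.
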